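\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newenvironment{clproof}{\begin{list}{}{\setlength{\leftmargin}{3mm}}
  \item {\it Proof of Claim.} }{\hfill$\lozenge$\end{list}}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{A short proof of the Erd\H{o}s-P\'osa theorem\\ for induced packings of even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ahn, Jaffke, Kwon, de Lima, and Park proved that one can find in any graph, in polynomial time, either $k$ pairwise disjoint and non-adjacent even cycles, or $O(k^2\log k)$ closed neighborhoods that together hit all even cycles.
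We give a short and elementary proof of their theorem, which also lowers the bound to the optimal $O(k\log k)$.
The algorithm needs only graph searches and minimum-cost flows.
\end{abstract}

\section{Introduction}

The Erd\H{o}s-P\'osa theorem~\cite{EP} says that a graph without $k$ vertex-disjoint cycles can be turned into a forest by deleting $O(k\log k)$ vertices.
In the coarse versions of this theorem, the packed objects must be far from each other, and they are hit by balls instead of single vertices.
Such versions are known for cycles~\cite{DJMM}, long cycles~\cite{CDJKMMS}, and fat cycles~\cite{ABBD}.

We are concerned with balls of radius one.
An \emph{induced packing} in a graph is a family of subgraphs, no two of which share a vertex or are joined by an edge.
Ahn, Gollin, Huynh, and Kwon~\cite{AGHK} proved that $O(k\log k)$ closed neighborhoods suffice to hit all cycles of a graph with no induced packing of $k$ cycles.
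Ahn, Jaffke, Kwon, de Lima, and Park~\cite{AJKLP} obtained the analogue for even cycles, with the bound $O(k^2\log k)$ and a polynomial-time algorithm, and suggested that $O(k\log k)$ should be attainable.
Their proof grows a bipartite ear decomposition, analyzes its chords, adds parity-breaking ears in a second phase, and invokes the Erd\H{o}s-P\'osa theorem for $\theta$-minors.

We prove their theorem, with the better bound, using none of these ingredients.
Throughout the paper, logarithms are binary and
\[
\ell(k)=162\lceil\log k\rceil+387 .
\]

\begin{theorem}\label{thm:main}
Let $G$ be a graph and $k$ a positive integer.
Then $G$ has an induced packing of $k$ even cycles, or a set $X$ of at most $(k-1)\ell(k)=O(k\log k)$ vertices such that $G-N_G[X]$ has no even cycle.
One of the two can be found in time polynomial in $\abs{V(G)}$ and $k$.
\end{theorem}

The order $k\log k$ is optimal by a standard argument.
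Take a graph with no $k$ disjoint cycles in which $\Omega(k\log k)$ vertices are needed to hit all cycles~\cite{EP}, and subdivide each edge once.
All cycles become even, and if $N[X]$ hits them all, then so do the at most $2\abs{X}$ original vertices in $N[X]$.

Two other routes to the non-algorithmic statement are discussed in~\cite{AJKLP}.
One is to adapt the ear decompositions with which Czy\.zewska et al.~\cite{CMPRR} obtained an $O(k\log k)$ bound for long thetas as induced minors.
The other is to apply the theorem of Chudnovsky, Reinald, and Thomass\'e~\cite{CRT} on induced packings of planar minors, which gives no explicit bound.
Our outline is closest to that of~\cite{CRT}, where one either deletes the neighborhood of a small minor model or reduces a piece with a small boundary.
There, such pieces are found with the help of theorems on bounded expansion and induced grid minors.
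Here, boundaries of size two suffice, and a direct argument replaces those theorems.
For vertex-disjoint packings, a similar scheme of reductions, small models, and dense minors was used by Chatzidimitriou, Raymond, Sau, and Thilikos~\cite{CRST17,CRST18}.

Theorem~\ref{thm:main} also saves a factor of $k$ in the bound of~\cite{AJKLP} on the tree-independence number; see Corollary~\ref{cor:tin}.
We do not settle the question in~\cite{AJKLP} about even cycles at larger distances, since our inductions pass to induced subgraphs, which preserve adjacency but not distance.

\paragraph*{Sketch of the proof.}
Every theta contains an even cycle, so by working with thetas we avoid keeping track of parity.
The proof has three steps.

First, in a graph with no small theta, deleting the closed neighborhood of a smallest theta lowers every remaining degree by at most $6$.
Minimum degree $6k$ therefore gives an induced packing of $k$ thetas.
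This adapts an argument on shortest cycles in graphs of large girth, used by Bonamy et al.~\cite{BBDEGHTW}.

Second, if a graph of minimum degree at least $3$ has no theta on at most $\ell(k)$ vertices, then contracting trees of height $O(\log k)$ raises the minimum degree to at least $6k$, and the first step applies.
This is the classical way of finding dense minors in graphs of large girth, due to Thomassen~\cite{Thomassen} and Mader~\cite{Mader}; see~\cite{CRST17} for graphs without small thetas.

Third, we reach minimum degree $3$ by suppressing pieces that have no even cycle and at most two neighbors.
A small theta of the reduced graph gives an even cycle $C$ of $G$.
The cycle $C$ may be long, but every even cycle that meets $N_G[C]$ also meets the closed neighborhood of the few vertices of the theta.
We put these vertices into $X$, delete $N_G[C]$, and apply induction.

\paragraph*{Organization.}
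Section~\ref{sec:prelim} fixes the notation.
The three steps are carried out in Sections~\ref{sec:smallest}, \ref{sec:balls}, and~\ref{sec:reduction}, and the last of these also contains the algorithm.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and a graph with a lower bound on its minimum degree is understood to have a vertex.
For $X\subseteq V(G)$, the set $N_G[X]$ consists of $X$ and all vertices with a neighbor in $X$, and $N_G(X)=N_G[X]\setminus X$.
In this notation, a subgraph stands for its vertex set.
In a rooted tree, the \emph{depth} of a vertex is its distance from the root, the \emph{height} is the largest depth, and a \emph{leaf} is a vertex without children.

A \emph{theta} is the union of three distinct, internally disjoint paths with the same two ends, called its \emph{strands}.
A theta of $G$ need not be an induced subgraph, and it is \emph{smallest} if no theta of $G$ has fewer vertices.
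Two of the three strands have lengths of the same parity, so every theta contains an even cycle.

For a family $\cT$ of vertex-disjoint trees in $G$, let $G/\cT$ be the graph with vertex set $\cT$ in which two trees are adjacent if some edge of $G$ joins them.

\begin{lemma}\label{lem:lift}
Let $\cT$ be a family of vertex-disjoint rooted trees in $G$, each of height at most $h$.
Suppose that $\cS\subseteq\cT$ is the vertex set of a theta of $G/\cT$, or consists of two trees joined by at least three edges.
Then $G$ has a theta on at most $(3h+1)\abs{\cS}$ vertices, all lying in trees of $\cS$.
\end{lemma}
\begin{proof}
In the first case, select one edge of $G$ for each edge of the theta.
In the second case, select three edges between the two trees.
Two trees of $\cS$ are then incident with three selected edges, and the others with two.
In each tree, keep the minimal subtree containing the ends of the selected edges.
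It is a path between the two ends, or it consists of three paths from a common vertex to the three ends that are otherwise disjoint; here ends may coincide and paths may have length zero.
These subtrees and the selected edges form a theta.
Each subtree is covered by at most three paths starting at the root, and so has at most $3h+1$ vertices.
\end{proof}

\begin{corollary}\label{cor:three}
If a vertex $v$ has three neighbors in a connected subgraph $F$ of $G-v$, then $G[V(F)\cup\{v\}]$ contains a theta.
In particular, every graph of minimum degree at least $3$ contains a theta.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:lift} to the one-vertex tree $v$ and a spanning tree of $F$.
For the second statement, let $v$ be an end of a maximal path $P$, and let $F=P-v$.
\end{proof}

\section{Smallest thetas and their neighborhoods}\label{sec:smallest}

We begin with graphs of large minimum degree, where thetas can be packed greedily.

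\begin{proposition}\label{prop:greedy}
Let $k$ be a positive integer.
If $G$ has minimum degree at least $6k$ and no theta on at most $9$ vertices, then $G$ has an induced packing of $k$ thetas.
\end{proposition}

The proposition rests on the following shortcut argument.

\begin{lemma}\label{lem:six}
Let $\Theta$ be a smallest theta of a graph $G$, and suppose that $\abs{V(\Theta)}>9$.
Then every vertex $v\notin V(\Theta)$ has at most $6$ neighbors in $N_G[\Theta]$.
\end{lemma}
\begin{proof}
For $u\in N_G[\Theta]$, let $u'=u$ if $u\in V(\Theta)$, and let $u'$ be a neighbor of $u$ in $\Theta$ otherwise.
Suppose that $v$ has seven neighbors in $N_G[\Theta]$.
Then for three of them, say $a,b,c$, the vertices $a',b',c'$ lie on one strand.
Let $Q$ be the minimal subpath of this strand containing $a',b',c'$.
We may assume that its ends are $a'$ and $c'$.

If $Q$ has length at most $4$, then $V(Q)\cup\{a,b,c\}$ induces a connected subgraph of $G-v$ on at most $8$ vertices.
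Corollary~\ref{cor:three} gives a theta on at most $9$ vertices, a contradiction.

So $Q$ has length at least $5$.
The sequence $a',a,v,c,c'$, with repetitions omitted, is a path of length at most $4$ with no internal vertex in $\Theta$.
Replacing $Q$ by this path gives a smaller theta, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:greedy}]
We use induction on $k$.
By Corollary~\ref{cor:three}, $G$ contains a theta even after the deletion of any one vertex.
This settles the case $k=1$, and shows that a smallest theta $\Theta$ misses some vertex $v$.
Let $k\ge2$ and $G'=G-N_G[\Theta]$.
By Lemma~\ref{lem:six}, the vertex $v$ has a neighbor in $G'$, so $G'$ is not empty, and every vertex of $G'$ has degree at least $6(k-1)$ in $G'$.
By induction, $G'$ has an induced packing of $k-1$ thetas, to which we add $\Theta$.
\end{proof}

\section{Contracting balls}\label{sec:balls}

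We now lower the required minimum degree to $3$, at the price of excluding thetas of logarithmic size.

\begin{proposition}\label{prop:cubic}
Let $k$ be a positive integer.
If $G$ has minimum degree at least $3$ and no theta on at most $\ell(k)$ vertices, then $G$ has an induced packing of $k$ thetas.
\end{proposition}
\begin{proof}
Let $r=3\lceil\log k\rceil+7$, so that $\ell(k)=9(6r+1)$.
Let $Z$ be an inclusion-wise maximal set of vertices at pairwise distance greater than $2r$.
A breadth-first search started from all of $Z$ at once partitions $V(G)$ into a family $\cT$ of trees, one rooted at each vertex of $Z$, such that the depth of every vertex is its distance from $Z$ in $G$.
By the maximality of $Z$, the trees have height at most $2r$.
Hence Lemma~\ref{lem:lift} shows that $G/\cT$ has no theta on at most $9$ vertices, and that any two trees of $\cT$ are joined by at most two edges.

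We show that $G/\cT$ has minimum degree at least $6k$.
Fix $T\in\cT$, with root $z$.
A vertex within distance $r$ of $z$ is at distance more than $r$ from $Z\setminus\{z\}$, and so belongs to $T$.
Thus the vertices of $T$ of depth less than $r$ have all their neighbors in $T$, and $z$ has at least three children.

A \emph{chord} is an edge of $G[V(T)]$ that is not in $T$.
It \emph{covers} the edges of the path of $T$ between its ends, and this path has length at least $2$.
No edge of $T$ is covered by two chords.
Indeed, the fundamental cycles of two such chords would intersect in a path of positive length, so their union would be a theta on at most $4\cdot 2r+1\le\ell(k)$ vertices.

In particular, a leaf of $T$ is incident with at most one chord.
As its degree in $G$ is at least $3$, \emph{every leaf has a neighbor outside $T$}, and so has depth at least $r$.

\begin{claim}\label{claim:double}
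For $1\le i\le r-3$, every vertex $u$ of $T$ of depth $i$ has at least two descendants of depth $i+3$.
\end{claim}
\begin{clproof}
Suppose not.
Since no leaf has depth less than $r$, the vertex $u$, its child $v$, and its grandchild $w$ each have exactly one child.
These three vertices have degree $2$ in $T$ and depth less than $r$, so each is incident with a chord.
A chord at $v$ covers a path of length at least $2$ starting at $v$.
Hence, for some $x\in\{u,w\}$, it covers both edges of $T$ at $x$ and does not end at $x$.
One of these two edges is also covered by a chord at $x$, a contradiction.
\end{clproof}

By Claim~\ref{claim:double}, $T$ has at least $3\cdot2^{(r-1)/3}\ge12k$ vertices of depth $r$, and therefore at least $12k$ leaves.
So at least $12k$ edges join $T$ to other trees, with at most two going to each, and $T$ has degree at least $6k$ in $G/\cT$.

By Proposition~\ref{prop:greedy}, $G/\cT$ has an induced packing of $k$ thetas.
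Apply Lemma~\ref{lem:lift} to each of them.
Trees that belong to different thetas of the packing are disjoint and are joined by no edge of $G$, so the resulting thetas form an induced packing in $G$.
\end{proof}

\section{Reduction to minimum degree three and the hitting set}\label{sec:reduction}

We say that a set $X\subseteq V(G)$ \emph{encloses} a cycle $C$ if no component of $G-X$ that meets $C$ contains an even cycle.
The main theorem follows from the next statement.

\begin{theorem}\label{thm:enclose}
Let $k$ be a positive integer, and let $G$ be a graph that contains an even cycle.
Then $G$ has an induced packing of $k$ even cycles, or an even cycle enclosed by a set of at most $\ell(k)$ vertices.
The packing, or the cycle together with the set, can be found in polynomial time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $k$.
If $G$ has no even cycle, take $X=\emptyset$.
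Otherwise, the case $k=1$ is trivial, so let $k\ge2$.
By Theorem~\ref{thm:enclose}, we may assume that we have an even cycle $C$ enclosed by a set $X_0$ with $\abs{X_0}\le\ell(k)$.
Let $G'=G-N_G[C]$.

Every even cycle $D$ of $G-N_G[X_0]$ lies in $G'$.
Indeed, $N_G[D]$ is a connected set disjoint from $X_0$, so it lies in a single component of $G-X_0$.
This component contains an even cycle and is therefore disjoint from $C$.

Apply the induction hypothesis to $G'$ and $k-1$.
If it returns a packing, we add $C$ to it.
Otherwise it returns a set $X'$ of at most $(k-2)\ell(k)$ vertices whose closed neighborhood hits all even cycles of $G'$, and we take $X=X_0\cup X'$.
The recursion calls Theorem~\ref{thm:enclose} fewer than $k$ times, and even cycles can be found in polynomial time, as recalled below.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:enclose}}

\begin{proof}[Proof of Theorem~\ref{thm:enclose}]
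Call a set $B\subseteq V(G)$ \emph{admissible} if every component $K$ of $G-B$ has no even cycle and satisfies $\abs{N_G(K)}\le2$.
Starting from $B=V(G)$, remove vertices one at a time, keeping $B$ admissible, until no vertex can be removed.
Since $G$ has an even cycle, $B\neq\emptyset$.
Let $H$ be obtained from $G[B]$ by making $u$ and $v$ adjacent whenever $N_G(K)=\{u,v\}$ for some component $K$ of $G-B$ and $u\ne v$.

For $X\subseteq B$, let $X^+$ consist of $X$ and the vertices of all components $K$ of $G-B$ with $\emptyset\ne N_G(K)\subseteq X$.
These sets have three properties.
\begin{enumerate}[label=(\arabic*)]
\item\label{p:enclose}
\emph{$X$ encloses every cycle of $G[X^+]$.}
Each component added to $X$ is also a component of $G-X$, and it has no even cycle.

\item\label{p:theta}
\emph{If $\Theta$ is a theta of $H$, then $G[V(\Theta)^+]$ contains an even cycle.}
Replace each edge $uv$ of $\Theta$ that is not in $G$ by a path through a component $K$ with $N_G(K)=\{u,v\}$.
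Different edges use different components, so the result is a theta.

\item\label{p:apart}
\emph{If $X,Y\subseteq B$ are disjoint and no edge of $H$ joins them, then $X^+$ and $Y^+$ are disjoint and no edge of $G$ joins them.}
No edge of $G$ joins $X$ and $Y$.
A component added to one of the two sets has a neighbor, and all its neighbors lie in that set, so it is not added to the other.
\end{enumerate}

\noindent\textbf{Case 1. Some vertex $v$ has degree at most $2$ in $H$.}

Let $K_v$ be the component of $G-(B\setminus\{v\})$ containing $v$.
It consists of $v$ and the components of $G-B$ adjacent to $v$, so $N_G(K_v)=N_H(v)$ has size at most $2$.
All other components of $G-(B\setminus\{v\})$ are components of $G-B$.
Since $B\setminus\{v\}$ is not admissible, $K_v$ contains an even cycle $C$.
The set $X=N_H[v]$ has at most $3$ vertices and $V(K_v)\subseteq X^+$, so $X$ encloses $C$ by~\ref{p:enclose}.

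\medskip
\noindent\textbf{Case 2. $H$ has minimum degree at least $3$.}

If $H$ has a theta $\Theta$ on at most $\ell(k)$ vertices, then $V(\Theta)$ encloses an even cycle by~\ref{p:enclose} and~\ref{p:theta}.
Otherwise, $H$ has an induced packing of $k$ thetas by Proposition~\ref{prop:cubic}.
Then $G$ has an induced packing of $k$ even cycles by~\ref{p:theta} and~\ref{p:apart}.
\end{proof}

It remains to justify the running time.
We need one standard consequence of minimum-cost flows.

\begin{theorem}[Suurballe~\cite{Suurballe}]\label{thm:flow}
Given a graph and distinct vertices $x$ and $y$, one can find in polynomial time three distinct, internally disjoint paths from $x$ to $y$ of minimum total length, or decide that no three such paths exist.
\end{theorem}

\noindent\textbf{Thetas and even cycles.}
A theta with $m$ edges has $m-1$ vertices.
Applying Theorem~\ref{thm:flow} to all pairs of vertices therefore finds a smallest theta, if there is one.
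It also lets us find an even cycle or decide that there is none: a theta contains one, and in a graph without thetas every cycle is a block, so it suffices to inspect the blocks.

\medskip
\noindent\textbf{The construction.}
Computing $B$ takes $O(\abs{V(G)}^2)$ admissibility tests, each of which lists the components of a subgraph and searches them for an even cycle.
Case~1 needs one more such search.
In Case~2 we compute a smallest theta of $H$.
If it has more than $\ell(k)$ vertices, we follow the proof of Proposition~\ref{prop:cubic} in $H$, choosing $Z$ greedily and building $\cT$ by breadth-first search.
In $H/\cT$ we then repeat the following $k$ times: take a smallest theta and delete its closed neighborhood.
Lifting thetas to $H$ and to $G$ only requires finding paths in trees and in components of $G-B$.
All of this takes polynomial time, which completes the proofs of Theorems~\ref{thm:enclose} and~\ref{thm:main}.

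\subsection{Corollary on tree-independence number}

The \emph{tree-independence number}~\cite{DMS} of $G$ is the least $a$ such that $G$ has a tree-decomposition in which no bag contains more than $a$ pairwise non-adjacent vertices.
The following deduction is the one in~\cite{AJKLP}, with the new bound inserted.

\begin{corollary}\label{cor:tin}
Let $k$ and $t$ be positive integers, and let $G$ be a graph with no induced $K_{1,t}$ and no induced packing of $k$ even cycles.
Then $G$ has tree-independence number at most $t(k-1)\ell(k)+3$, and a tree-decomposition within this bound can be computed in polynomial time.
\end{corollary}
\begin{proof}
Let $X$ be the set given by Theorem~\ref{thm:main}.
The graph $G-N_G[X]$ has no theta, so its blocks are vertices, edges, and cycles, and we can compute a tree-decomposition of it with bags of size at most $3$.
Insert $N_G[X]$ into all bags.
The closed neighborhood of a vertex contains at most $t$ pairwise non-adjacent vertices, so each new bag contains at most $t\abs{X}+3$.
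\end{proof}

\paragraph{Statement of AI Use}
This manuscript, including its proofs, was produced by an AI system.

\end{document}
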